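\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Thompson's group $F$ is almost $\frac32$-generated: a short proof]{A short proof that Thompson's group $F$ is almost $\frac{3}{2}$-generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is $\frac32$-generated if each of its non-trivial elements lies in a generating pair. Golan Polak showed that Thompson's group $F$ has this property as far as its abelianization allows. More generally, she showed that a non-trivial element $f$ can be completed to a generating pair of a finitely generated normal subgroup of $F$ whenever this is possible in $F/[F,F]$. We give a short proof of this theorem, using only classical facts about $F$. The second generator is given by one formula, and no tree-diagrams, closures or cores are needed.
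\end{abstract}

\maketitle

\section{Introduction}

A group is called \emph{$\frac32$-generated} if each of its non-trivial elements lies in a generating pair. Finite simple groups have this property, by a theorem of Guralnick and Kantor \cite{GK}. Infinite examples include Thompson's groups $V$ (Donoven and Harper \cite{DH}) and $T$ (Bleak, Harper and Skipper \cite{BHS}), and all finitely generated simple vigorous groups (Bleak, Donoven, Harper and Hyde \cite{BDHH}).

Thompson's group $F$ is not an example, since it maps onto $\Z^2$ by the abelianization map
$$\pi_{ab}(f)=\bigl(\log_2 f'(0^+),\ \log_2 f'(1^-)\bigr).$$
Golan Polak proved that this is the only obstruction.

\begin{theorem}[{\cite[Theorem 1]{G32}}]\label{thm:almost}
Let $f\in F$. If $\pi_{ab}(f)$ lies in a generating pair of $\Z^2$, then $f$ lies in a generating pair of $F$.
\end{theorem}

This is a special case of her main theorem.

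\begin{theorem}[{\cite[Theorem 2]{G32}}]\label{thm:main}
Let $1\neq f\in F$ and write $\pi_{ab}(f)=(a,b)$. Let $c,d$ be integers with $(a,c)\neq(0,0)$ and $(b,d)\neq(0,0)$. Then some $g\in F$ satisfies
$$\pi_{ab}(g)=(c,d)\qquad\text{and}\qquad\la f,g\ra=\pi_{ab}^{-1}\bigl(\la(a,b),(c,d)\ra\bigr).$$
\end{theorem}

As noted in \cite{G32}, it follows that two elements suffice to generate any finitely generated normal subgroup of $F$, and hence any subgroup of finite index. The purpose of this paper is to give a short proof of Theorem \ref{thm:main}.

The task is to choose $g$ so that $H=\la f,g\ra$ contains $[F,F]$. In \cite{G32} this is done with a criterion from the memoir \cite{G16}: a subgroup $H$ contains $[F,F]$ if its closure (the group of piecewise-$H$ functions in $F$) does and some element of $H$ has slopes $1$ and $2$ on the two sides of a dyadic fixed point. The element $g$ is built as a tree-diagram, with four cases according to which of $c,d$ vanish, and the condition on the closure is checked through an equivalence relation on binary words. The condition on slopes has since been shown to be redundant \cite{G22,G26}, by arguments that build on the original criterion. Theorem \ref{thm:almost} has also been strengthened in \cite{GSp}, where the second generator is found in a prescribed conjugacy class; we do not reprove that refinement.

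Our proof uses none of these results. Replacing $g$ by $gf^k$ reduces the four cases to the single case $c,d\neq0$. We then take a fundamental domain $J$ of $f$, and let $g$ act as the two standard generators of $F$ on $J$ and on its image under $f$. Thus $g$ and $fgf^{-1}$ preserve $J$ and induce a full copy of $F$ on it. On the two remaining intervals $g$ has no interior fixed points, and this allows $H$ to move any compact subset of $(0,1)$ into $J$. These two properties force $H$ to contain $[F,F]$.

The closest earlier argument that we know is the proof of \cite[Proposition 3.1]{BHS}, for elements of infinite order in $T$. There too, copies of the standard generators of $F$ are placed on fundamental domains of the given element, and the derived subgroup of a small copy of $F$ is then obtained by conjugations and commutators. The device of storing several generators on disjoint translates goes back at least to B.~H.~Neumann and H.~Neumann \cite{NN}, and is also used in \cite{BEH,BDHH}. The normality argument in Lemma \ref{lem:criterion} is of a kind familiar from simplicity proofs for groups of homeomorphisms. Our contribution is the choice of $g$ in formula \eqref{eq:g}, for which these simple ideas suffice.

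\section{Preliminaries}

\subsection{$F$ as a group of homeomorphisms}

The elements of $F$ are the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints are dyadic. They preserve the set of dyadic numbers in $[0,1]$. We let $F$ act on the right, so $tf$ is the image of $t$ under $f$, and we write $u^h=h^{-1}uh$. An element is \emph{supported in} a set $K$ if it fixes every point outside $K$. If $u$ is supported in $K$, then $u^h$ is supported in $Kh$.

We use three classical facts, for which see \cite[Corollary 2.6 and Theorems 4.1 and 4.3]{CFP}.
\begin{enumerate}
\item[(F1)] $F$ is non-abelian and is generated by two elements $x_0,x_1$, where $\pi_{ab}(x_0)=(1,-1)$ and $tx_0>t$ for all $t\in(0,1)$.
\item[(F2)] The kernel of the homomorphism $\pi_{ab}$ is $[F,F]$. Equivalently, $[F,F]$ consists of the elements supported in a compact subset of $(0,1)$.
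\item[(F3)] Every non-trivial normal subgroup of $F$ contains $[F,F]$.
\end{enumerate}

\subsection{Copies of $F$ on subintervals}\label{sec:copies}

Let $J=[p,q]\subseteq[0,1]$, where $p<q$ are dyadic, and let $F_J$ be the group of elements of $F$ supported in $J$. Cut $J$ into intervals whose lengths are powers of $2$, and cut $[0,1]$ into the same number of intervals by repeated halving. Mapping corresponding pieces linearly gives an increasing homeomorphism $\varphi\colon[0,1]\to J$ with dyadic breakpoints and slopes powers of $2$. We fix one such $\varphi$ for each $J$.

For $h\in F$, let $h_J$ equal $\varphi^{-1}h\varphi$ on $J$ and the identity elsewhere. Then $h\mapsto h_J$ is an isomorphism from $F$ onto $F_J$, and the slopes of $h_J$ at $p^+$ and $q^-$ are those of $h$ at $0^+$ and $1^-$. By (F2), the group $[F_J,F_J]$ consists of the elements of $F$ supported in a compact subset of $(p,q)$.

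\section{Subgroups of $F$ which contain the derived subgroup}

\begin{lemma}\label{lem:criterion}
Let $H\leq F$ and let $J=[p,q]\subseteq[0,1]$, where $p<q$ are dyadic. Suppose that the following hold.
\begin{enumerate}
\item Every element of $F_J$ agrees on $J$ with some element of $H$.
\item For every compact $K\subseteq(0,1)$ there is $h\in H$ with $Kh\subseteq(p,q)$.
\end{enumerate}
Then $H$ contains $[F,F]$.
\end{lemma}

\begin{proof}
By Condition (2) and the descriptions of $[F,F]$ and $[F_J,F_J]$ above,
\begin{equation}\tag{$*$}\label{eq:star}
\text{every element of $[F,F]$ has an $H$-conjugate in $[F_J,F_J]$.}
\end{equation}
So it is enough to show that $N=H\cap F_J$ contains $[F_J,F_J]$.

Since $F_J$ is non-abelian, Condition (1) shows that $H$ is non-abelian. Hence $H$ contains a non-trivial element of $[F,F]$, and \eqref{eq:star} gives $N\neq1$. Now let $u\in N$ and $v\in F_J$, and choose $h\in H$ which agrees with $v$ on $J$. As $u$ is supported in $J$, we have $u^v=u^h$, and this element lies in both $F_J$ and $H$. Thus $N$ is a non-trivial normal subgroup of $F_J\cong F$. By (F3), it contains $[F_J,F_J]$.
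\end{proof}

\section{Proof of the main theorems}

\begin{proposition}\label{prop:main}
Let $1\neq f\in F$ and let $c,d$ be non-zero integers. Then some $g\in F$ satisfies $\pi_{ab}(g)=(c,d)$ and $[F,F]\leq\la f,g\ra$.
\end{proposition}

\begin{proof}
Choose a dyadic $p_0\in(0,1)$ that is moved by $f$. Since $\la f,g\ra=\la f^{-1},g\ra$, we may assume that $p_0f>p_0$. The dyadic points $p_i=p_0f^i$, $i\in\Z$, then increase strictly with $i$. Divide $[0,1]$ into the four intervals
$$L=[0,p_0],\qquad J=[p_0,p_1],\qquad Jf=[p_1,p_2],\qquad R=[p_2,1],$$
and define
\begin{equation}\label{eq:g}
g=(x_0^{c})_L\cdot(x_0)_J\cdot\bigl((x_1)_J\bigr)^f\cdot(x_0^{-d})_R .
\end{equation}
The four factors are supported in $L$, $J$, $Jf$ and $R$, respectively. The first and last factors show that $\pi_{ab}(g)=(c,d)$. We check the two conditions of Lemma \ref{lem:criterion} for $H=\la f,g\ra$ and $J$.

(1) On $J$, the element $g$ agrees with $(x_0)_J$, and the element $fgf^{-1}$ agrees with $(x_1)_J$. These two maps preserve $J$ and generate $F_J$, so Condition (1) holds.

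(2) Since $c,d\neq0$, the element $g$ preserves each of the intervals $(0,p_0)$ and $(p_2,1)$ and has no fixed point in either. Hence the $\la g\ra$-orbit of a point in one of these intervals accumulates at both ends of that interval. Let $K\subseteq(0,1)$ be compact. Some power $g^m$ takes the largest point of $K$ below $p_3$ (if that point is at most $p_2$, take $m=0$). Then
$$Kg^mf^{-3}\subseteq(0,p_0).$$
Some power $g^n$ takes the smallest point of this set above $p_{-1}$, so that $Kg^mf^{-3}g^n\subseteq(p_{-1},p_0)$. Therefore
$$Kg^mf^{-3}g^nf\subseteq(p_0,p_1),$$
and Condition (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By hypothesis, each of the equations $c+ka=0$ and $d+kb=0$ has at most one solution $k$. Choose $k\in\Z$ satisfying neither. Proposition \ref{prop:main} gives $g_1\in F$ with $\pi_{ab}(g_1)=(c+ka,d+kb)$ and $[F,F]\leq\la f,g_1\ra$. Put $g=g_1f^{-k}$. Then $\pi_{ab}(g)=(c,d)$, and $\la f,g\ra=\la f,g_1\ra$ contains the kernel of $\pi_{ab}$. Hence $\la f,g\ra$ is the full preimage of its image $\la(a,b),(c,d)\ra$.
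\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Suppose that $(a,b)=\pi_{ab}(f)$ and $(c,d)$ generate $\Z^2$. Then $ad-bc=\pm1$, so $f\neq1$, $(a,c)\neq(0,0)$ and $(b,d)\neq(0,0)$. Theorem \ref{thm:main} gives $g\in F$ with $\la f,g\ra=\pi_{ab}^{-1}(\Z^2)=F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHH} C. Bleak, C. Donoven, S. Harper and J. Hyde,
\emph{Generating simple vigorous groups},
arXiv:2607.21754.

\bibitem{BEH} C. Bleak, L. Elliott and J. Hyde,
\emph{Sufficient conditions for a group of homeomorphisms of the Cantor set to be $2$-generated},
J. Inst. Math. Jussieu (2024).

\bibitem{BHS} C. Bleak, S. Harper and R. Skipper,
\emph{Thompson's group $T$ is $\frac32$-generated},
arXiv:2206.05316.

\bibitem{CFP} J. Cannon, W. Floyd and W. Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. (2) 42 (1996), 215--256.

\bibitem{DH} C. Donoven and S. Harper,
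\emph{Infinite $\frac32$-generated groups},
Bull. Lond. Math. Soc. 52 (2020), 657--673.

\bibitem{G26} G. Golan,
\emph{The core recognizes the normal subgroups of Thompson's group $F$},
arXiv:2612.51163.

\bibitem{G16} G. Golan Polak,
\emph{The generation problem in Thompson group $F$},
Mem. Amer. Math. Soc. 292 (2023), no. 1451.

\bibitem{G22} G. Golan Polak,
\emph{On maximal subgroups of Thompson's group $F$},
Groups Geom. Dyn. 19 (2025), 797--860.

\bibitem{G32} G. Golan Polak,
\emph{Thompson's group $F$ is almost $\frac32$-generated},
arXiv:2210.03564.

\bibitem{GSp} G. Golan Polak,
\emph{The ``spread'' of Thompson's group $F$},
arXiv:2402.19444.

\bibitem{GK} R. Guralnick and W. Kantor,
\emph{Probabilistic generation of finite simple groups},
J. Algebra 234 (2000), 743--792.

\bibitem{NN} B. H. Neumann and H. Neumann,
\emph{Embedding theorems for groups},
J. London Math. Soc. 34 (1959), 465--479.

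\end{thebibliography}

\end{document}
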